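\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\med}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp continuous dependence estimate for viscous Hamilton-Jacobi equations on networks, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
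\maketitle

\begin{abstract}
We determine the optimal modulus of continuous dependence for ergodic and discounted viscous Hamilton-Jacobi equations on a network with Kirchhoff conditions. The estimate controls two derivatives by the uniform distance of the Hamiltonians alone, needs neither convexity nor differentiability, and involves the network through one explicit number. Equality is attained, and only on a path. A second estimate allows integrable perturbations and changes of the viscosity and of the Kirchhoff weights. We then prove that quasi-stationary Mean Field Games on networks are well posed for local, non-monotone couplings, and that homogenization on a lattice takes place at the optimal rate $\e$, for the solutions and for their gradients.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification:} 35R02, 35B30, 35B45, 49N80, 35B27.}

\section{Introduction}
Viscous Hamilton-Jacobi (HJ) equations on networks describe the control of diffusions which move along edges and choose a new edge at random at each vertex. Fixed point arguments and error estimates for these models require one to know how the solution reacts to a change of the data, and how this reaction depends on the network and on the viscosity.

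The reference result is due to Camilli and Marchi \cite[Theorem 3.4]{cm}, who carried over to networks a Euclidean estimate of Marchi \cite{marchi}. (Statements and numbers from \cite{cm} refer to the arXiv version.) For Bellman Hamiltonians of class $C^{1,\tau}$ with Lipschitz coefficients, they bound the $C^2$-distance of two normalized solutions, uniformly in the discount, by
\[
C_0\times(\text{uniform distance of the coefficients})+(\text{Lipschitz and H\"older seminorms of the differences}).
\]
Their proof is by contradiction and gives no value for $C_0$. Well-posedness has since been extended to sticky vertices \cite{bc}, to degenerate diffusions \cite{blt} and to fully nonlinear equations on junctions \cite{ohavi}, and stability estimates for parabolic equations in Euclidean domains are given in \cite{gg}. We know of no later improvement of the network estimate.

Our main result, Theorem \ref{thm:main}, replaces it by an optimal inequality. Let $w_1,w_2$ be the solutions for two Hamiltonians $H^1,H^2$ with $|H^1-H^2|\le\delta$, and let $\sigma$ be a modulus of continuity of $H^1$ in the gradient variable. Then, for every discount $\lambda\ge0$,
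\begin{equation}\label{eq:intro}
\int_0^{P}\frac{ds}{\sigma(s)+\delta}\le\frac\Lambda2,\qquad
\|\mu\,\pd^2(w_1-w_2)\|_\infty\le\sigma(P)+2\delta,\qquad P=\|\pd(w_1-w_2)\|_\infty .
\end{equation}
Here $\mu$ is the viscosity and $\Lambda$ is computed from the invariant measure of the diffusion without drift. For the standard Kirchhoff condition and constant $\mu$, one has $\Lambda=|\G|/\mu$, where $|\G|$ is the total length. If moreover $H^1$ is $K$-Lipschitz in the gradient, \eqref{eq:intro} gives
\[
\|\pd(w_1-w_2)\|_\infty\le\frac{e^{K|\G|/(2\mu)}-1}{K}\,\delta ,
\]
whatever the number of vertices, their degrees and the lengths of the single edges.

Thus the seminorms disappear, together with convexity, differentiability and regularity in $x$, and the constant becomes explicit. The first inequality in \eqref{eq:intro} is the best possible in terms of $\sigma$, $\delta$ and $\Lambda$, and equality forces $\G$ to be a path. We do not compute the best constant of each individual network. It also follows that Osgood's condition on $\sigma$ is exactly what continuous dependence for the ergodic problem requires. Theorem \ref{thm:L1} adds a two-sided $W^{2,q}$ estimate, $1\le q\le\infty$, in which the viscosity, the Kirchhoff weights and the discount are perturbed too.

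The proof integrates the equation over level sets. This idea is Talenti's \cite{talenti}. On metric graphs, rearrangements have been used for eigenvalues and torsion \cite{fried,mp}, and a separate treatment of upper and lower level sets appears, for the Poisson equation, in \cite{bl}. The integral in \eqref{eq:intro} is the one in Bihari's lemma \cite{bihari}. What we add is that, with the invariant density as a weight, the flux through a level set bounds the gradient pointwise for arbitrary Kirchhoff weights, and that the unknown ergodic constant can be eliminated between the two sides of the level.

We then return to the two problems studied in \cite{cm}:
\begin{description}
\item[(i)] quasi-stationary Mean Field Games on a network;
\item[(ii)] the rate of convergence in homogenization on a lattice.
\end{description}
Quasi-stationary Mean Field Games (MFG), a model for myopic agents, go back to \cite{mouzouni}. In \cite[Theorem 4.4]{cm} the coupling has to be regularizing, with values in a H\"older space. Since our estimate only sees the $L^1$-norm of the cost, we can treat local couplings such as $\pm m^2$, for any horizon and without smallness or monotonicity.

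For homogenization, \cite[Theorem 5.5]{cm} gives the rate $\e^\theta$ in $L^\infty$, where $\theta$ is the H\"older exponent of the Hessian of the limit; see \cite{ent} for linear continuum limits. We obtain the rate $\e$ in $W^{1,\infty}$ and show that it is optimal. As $\Lambda$ is infinite on a lattice, this rests on a further continuous dependence estimate, uniform in the size of the cells.

Sect.~\ref{sec:net} introduces the network and its invariant weight. Sect.~\ref{sec:main} contains the continuous dependence estimates and their optimality. MFG are treated in Sect.~\ref{sec:mfg} and homogenization in Sect.~\ref{sec:hom}. Some auxiliary proofs are collected in the Appendix.

\section{The network $\G$: notation and the invariant weight}\label{sec:net}
Let $\G$ be a connected network with finitely many vertices $\nu_i$, $i\in I$, and edges $\G_\alpha$, $\alpha\in\mA$. Each edge joins two distinct vertices and is identified with $[0,\ell_\alpha]$. The edges at $\nu_i$ are indexed by $\mA_i$, and $\diam\G$ is the geodesic diameter. We write $v_\alpha$ for the restriction of $v$ to $\G_\alpha$, $\pd v$ for the derivative along the edges, and $\med v$ for the mean value. The outward derivative $\pd_\alpha v(\nu_i)$ is $-v_\alpha'(0)$ or $v_\alpha'(\ell_\alpha)$, according to the position of $\nu_i$.

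The spaces $C^m(\G)$, $W^{m,q}(\G)$ and $H^1(\G)$ consist of functions which are continuous on $\G$ and have the indicated regularity on each closed edge. In particular $W^{2,1}(\G)\subset C^1(\G)$.

Given weights $\omega_{i\alpha}>0$ with $\sum_{\alpha\in\mA_i}\omega_{i\alpha}=1$, the Kirchhoff operator is
\[
\mK_iv=\sum_{\alpha\in\mA_i}\omega_{i\alpha}\,\pd_\alpha v(\nu_i).
\]
In the notation of \cite{cm}, $\omega_{i\alpha}=\gamma_{i\alpha}\mu_\alpha$. The weights are \emph{standard} if $\omega_{i\alpha}=1/\#\mA_i$.

\begin{lemma}\label{lem:weight}
There are unique numbers $\kappa_i>0$ and a unique function $\vp$, affine on each edge and possibly discontinuous at the vertices, such that
\begin{equation}\label{eq:phi}
\vp_\alpha(\nu_i)=\kappa_i\omega_{i\alpha},\qquad \sum_{\alpha\in\mA_i}\pd_\alpha\vp(\nu_i)=0,\qquad \inf_\G\vp=1 .
\end{equation}
The weights are standard if and only if $\vp\equiv1$.
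\end{lemma}
\begin{proof}
The first condition defines $\vp$ in terms of $\kappa$. If $\nu_{j(\alpha)}$ is the other end of $\G_\alpha$, the second one reads
\[
\kappa_i\sum_{\alpha\in\mA_i}\frac{\omega_{i\alpha}}{\ell_\alpha}=\sum_{\alpha\in\mA_i}\kappa_{j(\alpha)}\frac{\omega_{j(\alpha)\alpha}}{\ell_\alpha}.
\]
This says that $\kappa$ is stationary for the Markov chain on the vertices with jump rates $\omega_{i\alpha}/\ell_\alpha$. The chain is finite and irreducible, so a positive solution exists and is unique up to a factor, which the third condition fixes. The last assertion follows from uniqueness.
\end{proof}

For a viscosity $\mu>0$ we set
\[
\Lambda=\int_\G\frac{\vp}{\mu}\,dx .
\]
Then $\vp/(\Lambda\mu)$ is the invariant density of the diffusion generated by $\mu\pd^2$ with these weights; compare \cite[Theorem 2.7]{adlt1}. We shall use $\vp$ through the following Green formula.

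\begin{lemma}\label{lem:green}
If $W\in W^{2,1}(\G)$ and $\eta:\R\to\R$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{eq:green}
\int_\G\vp\,\eta'(W)|\pd W|^2dx=-\int_\G\vp\,\eta(W)\,\pd^2W\,dx+\sum_{i\in I}\kappa_i\,\eta(W(\nu_i))\,\mK_iW .
\end{equation}
\end{lemma}
\begin{proof}
Integrate $\pd(\vp\,\eta(W)\pd W)$ on each edge and add. By \eqref{eq:phi}, the boundary terms give the last sum in \eqref{eq:green}. The only extra term is $\int_\G\pd\vp\,\pd\Theta(W)\,dx$, where $\Theta'=\eta$. Since $\pd\vp$ is constant on each edge, it equals $\sum_i\Theta(W(\nu_i))\sum_{\alpha\in\mA_i}\pd_\alpha\vp(\nu_i)=0$.
\end{proof}

\section{The sharp continuous dependence estimate}\label{sec:main}
For $\lambda\ge0$ we look for $(w,\rho)\in W^{2,1}(\G)\times\R$ such that
\begin{equation}\label{eq:HJ}
\begin{cases}
-\mu\,\pd^2w+H(x,\pd w)+\lambda w+\rho=0&\text{a.e. in }\G,\\
\mK_iw=0,& i\in I,\\
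\med w=0 .
\end{cases}
\end{equation}
For $\lambda=0$ this is the ergodic problem. For $\lambda>0$ it is the discounted problem for $v=w+\rho/\lambda$, and $w=v-\med v$. Throughout we assume
\begin{itemize}
\item[(H1)] $\mu:\G\to(0,\infty)$ is measurable with $1/\mu\in L^1(\G)$, and the Hamiltonians are measurable in $x$ and continuous in $p$.
\end{itemize}
When stated, we also assume one of the following, for a.e.\ $x$ and all $p,p'$:
\begin{itemize}
\item[(H2)] $|H(x,p)-H(x,p')|\le\sigma(|p-p'|)$, where $\sigma$ is continuous and strictly increasing, with $\sigma(0)=0$;
\item[(H3)] $|H(x,p)-H(x,p')|\le k(x)|p-p'|$, where $Q:=\int_\G k/\mu\,dx<\infty$.
\end{itemize}
The next statement is proved in the Appendix. For regular data see \cite{adlt1}.

\begin{proposition}\label{prop:exist}
If (H3) holds and $H(\cdot,0)/\mu\in L^1(\G)$, then \eqref{eq:HJ} has exactly one solution.
\end{proposition}

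If $\mu$ and $H$ are continuous on each closed edge, the equation shows that $w\in C^2(\G)$.

We need two preliminary results. In both, $W\in W^{2,1}(\G)$ and $E$ is the open set of the points, other than vertices, where $\pd W\ne0$. Recall that $\pd^2W=0$ a.e.\ outside $E$. The first result bounds the gradient by the flux through a level.

\begin{lemma}\label{lem:flux}
For every $t\in\R$,
\[
0\le\sum_{x\in E,\ W(x)=t}\vp(x)|\pd W(x)|\le\Phi(t):=-\int_{E\cap\{W>t\}}\vp\,\pd^2W\,dx+\sum_{i:\,W(\nu_i)>t}\kappa_i\mK_iW .
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:green} with $\eta(s)=\min\{1,(s-t)^+/h\}$. As $h\to0^+$, the right-hand side tends to $\Phi(t)$ by dominated convergence. The left-hand side is $h^{-1}\int_{\{t<W<t+h\}}\vp|\pd W|^2dx\ge0$.

Fix distinct points $x_1,\dots,x_n$ in $E\cap\{W=t\}$. For small $h$, each $x_j$ is an endpoint of a segment $I_j$ which $W$ maps monotonically onto $(t,t+h)$. These segments are disjoint, shrink to the points $x_j$, and satisfy $\int_{I_j}|\pd W|dx=h$. Hence the contribution of $I_j$ tends to $\vp(x_j)|\pd W(x_j)|$.
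\end{proof}

The second result is a change of variables.

\begin{lemma}\label{lem:subst}
Let $0\le f\in L^1(\G)$ and $Y(t)=\int_{E\cap\{W>t\}}f\,dx$. Then $Y$ is continuous and, for every Borel function $G:[0,\infty)\to[0,\infty]$,
\[
\int_{E\cap\{W>t\}}G(Y(W))\,f\,dx=\int_0^{Y(t)}G(s)\,ds .
\]
\end{lemma}
\begin{proof}
The points of $E\cap\{W=t\}$ are isolated, so this set is countable. Hence $Y$ is continuous; it is also nonincreasing and vanishes at $\max W$. For $0\le s<Y(t)$, let $\tau>t$ be the least number with $Y(\tau)=s$. Then $E\cap\{Y(W)\le s\}=E\cap\{W\ge\tau\}$, and the integral of $f$ over this set is $s$. So $Y(W)$ carries the measure $f\,dx$ on $E\cap\{W>t\}$ to the Lebesgue measure on $[0,Y(t)]$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For $j=1,2$, let $(w_j,\rho_j)$ solve \eqref{eq:HJ} with Hamiltonian $H^j$ and the same $\mu$, $\omega$ and $\lambda\ge0$. Assume that $H^1$ satisfies (H2) and that
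\[
r(x):=H^1(x,\pd w_2(x))-H^2(x,\pd w_2(x))
\]
is essentially bounded. Set
\[
\delta=\tfrac12(\operatorname{ess\,sup}r-\operatorname{ess\,inf}r),\qquad W=w_1-w_2,\qquad P=\|\vp\,\pd W\|_\infty\ge\|\pd W\|_\infty .
\]
Then
\begin{equation}\label{eq:main}
\int_0^P\frac{ds}{\sigma(s)+\delta}\le\frac\Lambda2
\end{equation}
and
\begin{equation}\label{eq:main2}
\|W\|_\infty\le P\diam\G,\qquad\|\mu\,\pd^2W\|_\infty\le\sigma(P)+2\delta,\qquad|\rho_1-\rho_2|\le\|r\|_\infty .
\end{equation}
If equality holds in \eqref{eq:main}, then $\G$ is a path and the weights are standard.
\end{theorem}

\begin{proof}
Let $r_0$ be the midpoint between the essential bounds of $r$, and set $c=\lambda W+\rho_1-\rho_2+r_0$. Subtracting the equations we get
\begin{equation}\label{eq:diff}
|-\mu\,\pd^2W+c|\le\sigma(|\pd W|)+\delta\quad\text{a.e.},\qquad\mK_iW=0 .
\end{equation}
These relations are unchanged if $(W,c)$ is replaced by $(-W,-c)$. Note also that $c$ is a nondecreasing function of $W$.

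\medskip\noindent\textit{Step 1: $|c|\le\delta$ on $\G$.}
Suppose that $\max c>\delta$. At a maximum point of $W$ we have $c=\max c$, and $\pd W=0$ along every edge through the point. Indeed, if the point is a vertex, the outward derivatives are nonnegative and $\mK_iW=0$. By compactness, for $t<\max W$ close enough to $\max W$,
\[
\sigma(|\pd W|)+\delta-c<0\quad\text{on }\{W>t\}.
\]
By \eqref{eq:diff}, $\pd^2W>0$ a.e.\ on this nonempty open set. Then $\Phi(t)<0$, against Lemma \ref{lem:flux}. Hence $c\le\delta$, and $c\ge-\delta$ by symmetry.

This already proves \eqref{eq:main2}. The second inequality follows from \eqref{eq:diff}. The other two follow because $W$, having zero mean, vanishes at some point, and $\|r\|_\infty=|r_0|+\delta$.

\medskip\noindent\textit{Step 2: the two sides of a level.}
We may assume $P>0$. There are no vertex terms in $\Phi$, so $\Phi$ is continuous. Formula \eqref{eq:green} with $\eta=1$ gives $\int_\G\vp\,\pd^2W=0$, whence
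\begin{equation}\label{eq:twosides}
\Phi(s)=-\int_{E\cap\{W>s\}}\vp\,\pd^2W\,dx=\int_{E\cap\{W<s\}}\vp\,\pd^2W\,dx .
\end{equation}
By Lemma \ref{lem:flux}, $\vp|\pd W|\le\Phi(W)$ on $E$. So there is $t\in[\min W,\max W]$ with $\Phi(t)\ge P$. Let $c_0\in[-\delta,\delta]$ be the value of $c$ on $\{W=t\}$, and set
\[
\psi_\pm(s)=\sigma(s)+\delta\mp c_0,\qquad E_+=E\cap\{W>t\},\qquad E_-=E\cap\{W<t\}.
\]
The functions $\psi_\pm$ are strictly increasing, and positive on $(0,\infty)$.

Let $Y$ be as in Lemma \ref{lem:subst} with $f=\psi_+(|\pd W|)\vp/\mu$. On $E_+$ we have $c\ge c_0$, hence $-\vp\,\pd^2W\le f$ by \eqref{eq:diff}. Thus $\Phi\le Y$ on $[t,\infty)$, and
\begin{equation}\label{eq:chain}
|\pd W|\le\vp|\pd W|\le\Phi(W)\le Y(W)\quad\text{on }E_+ .
\end{equation}
Lemma \ref{lem:subst} now gives
\begin{equation}\label{eq:plus}
\int_{E_+}\frac\vp\mu\,dx=\int_{E_+}\frac{f\,dx}{\psi_+(|\pd W|)}\ge\int_{E_+}\frac{f\,dx}{\psi_+(Y(W))}=\int_0^{Y(t)}\frac{ds}{\psi_+(s)}\ge\int_0^P\frac{ds}{\psi_+(s)} .
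\end{equation}
By \eqref{eq:twosides}, the flux of $-W$ at the level $-t$ is again $\Phi(t)$. The same argument applied to $-W$ therefore yields
\begin{equation}\label{eq:minus}
\int_{E_-}\frac\vp\mu\,dx\ge\int_0^P\frac{ds}{\psi_-(s)} .
\end{equation}

\medskip\noindent\textit{Step 3: elimination of $c_0$.}
The sets $E_\pm$ are disjoint, and $1/\psi_++1/\psi_-\ge2/(\sigma+\delta)$ by convexity. Adding \eqref{eq:plus} and \eqref{eq:minus} we obtain \eqref{eq:main}.

\medskip\noindent\textit{Step 4: the case of equality.}
In this case $E_+\cup E_-$ has full measure and \eqref{eq:plus}, \eqref{eq:minus} are equalities. Since $\psi_\pm$ are strictly increasing, \eqref{eq:chain} and its analogue on $E_-$ are equalities a.e. By continuity, $\vp\equiv1$ and $|\pd W|=\Phi(W)$ on $E$. So the weights are standard and, by Lemma \ref{lem:flux}, $W$ is injective on $E$.

The set $W(\G\setminus E)$ is null, because $W$ is Lipschitz and $\G\setminus E$ is null. It follows that $W$ maps non-overlapping arcs onto nondegenerate intervals with disjoint interiors. Three such intervals cannot have a common point, so no vertex has degree three or more. There is no cycle either, since the two arcs joining a maximum and a minimum point of $W$ on the cycle would have the same image. Hence $\G$ is a path.
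\end{proof}

The next result shows that \eqref{eq:main} cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $\sigma$ be as in (H2) and subadditive, and let $\Lambda>0$. Assume that either $\delta>0$, or $\delta=0$ and $\int_0^1ds/\sigma(s)<\infty$. Then there are problems with these data and $\lambda=0$ for which \eqref{eq:main} is an equality and $\|\mu\,\pd^2W\|_\infty=\sigma(P)+\delta$.
\end{proposition}
\begin{proof}
Take $\G=[-\ell,0]\cup[0,\ell]$ with standard weights and constant $\mu$, where $2\ell/\mu=\Lambda$. Set
\[
H^2(x,p)=-\sgn(x)\,\sigma(|p|),\qquad H^1(x,p)=H^2(x,p)-\delta\sgn(x).
\]
Both satisfy (H2), by subadditivity. As $\sigma$ grows at most linearly, $s\mapsto\mu\int_0^s(\sigma+\delta)^{-1}$ has an inverse $\chi$ defined on $[0,\infty)$, and $\mu\chi'=\sigma(\chi)+\delta$, $\chi(0)=0$. The solutions are $w_2=0$ and the function $w_1$ with zero mean and $w_1'(x)=\chi(\ell-|x|)$, with $\rho_1=\rho_2=0$. Here $P=\chi(\ell)$, and both claims follow.
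\end{proof}

\begin{remark}
If $\int_0^1ds/\sigma(s)=\infty$, then \eqref{eq:main} forces $P\to0$ as $\delta\to0$, uniformly in $\lambda$; in particular solutions are unique. If the integral is finite and $\sigma$ is subadditive, the example with $\delta=0$ is an ergodic problem with two solutions. So Osgood's condition is the exact threshold.
\end{remark}

We now specialize to the setting of \cite[Theorem 3.4]{cm}.

\begin{corollary}\label{cor:bellman}
Let $H^j(x,p)=\sup_{a\in A}\{-b^j(x,a)p-f^j(x,a)\}+F^j(x)$, with $|b^j|,|f^j|\le K$ and $|F^j|\le K_F$, where $K>0$. Set
\[
C_*=\frac{e^{K\Lambda/2}-1}{K},\qquad d=C_*(K+K_F)\|b^1-b^2\|_\infty+\|f^1-f^2\|_\infty+\|F^1-F^2\|_\infty .
\]
Then, for every $\lambda\ge0$,
\[
\|W\|_\infty\le C_*d\,\diam\G,\qquad\|\pd W\|_\infty\le C_*d,\qquad\|\mu\,\pd^2W\|_\infty\le(e^{K\Lambda/2}+1)\,d .
\]
\end{corollary}
\begin{proof}
For $\sigma(s)=Ks$, \eqref{eq:main} means $P\le C_*\delta$. Comparing $w_2$ with the zero solution for the zero Hamiltonian, we get $\|\pd w_2\|_\infty\le C_*(K+K_F)$. Hence $\delta\le d$, and Theorem \ref{thm:main} applies.
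\end{proof}

In the example of Proposition \ref{prop:sharp} with $\sigma(s)=Ks$, one may replace $|p|$ by $p$, since $w_1'\ge0$. The coefficients are then constant on each edge, all the hypotheses of \cite{cm} hold for $\delta\le K$, and $\|\pd W\|_\infty=C_*d$. So $C_*$ is optimal in that class too, and the constant $C_0$ of \cite{cm} must grow exponentially as $\mu\to0$.

\begin{remark}
Theorem \ref{thm:main} also covers fully nonlinear operators $G^j(x,\pd w,\pd^2w)$, and hence controlled viscosities. Suppose that $G^1$ has modulus $\sigma$ in $p$ and that $G^1(x,p,X)-G^1(x,p,X')\ge\mu(x)(X'-X)$ for $X\le X'$. Put $r=(G^1-G^2)(x,\pd w_2,\pd^2w_2)$. Then \eqref{eq:diff} holds with some measurable $\hat\mu\ge\mu$ in place of $\mu$, and the conclusions for $\hat\mu$ imply those for $\mu$.
\end{remark}

Our second estimate allows integrable perturbations of all the data.

\begin{theorem}\label{thm:L1}
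Let $(w_1,\rho_1)$ solve \eqref{eq:HJ} with data $(\mu,\omega,\lambda,H^1)$, where $H^1$ satisfies (H3), and let $(w_2,\rho_2)$ solve it with data $(\tilde\mu,\tilde\omega,\tilde\lambda,H^2)$. Let $\vp,\kappa,\Lambda$ refer to the first problem, and set $W=w_1-w_2$,
\begin{gather*}
r=(\tilde\mu-\mu)\pd^2w_2+(H^1-H^2)(x,\pd w_2)+(\lambda-\tilde\lambda)w_2,\qquad
r_i=\sum_{\alpha\in\mA_i}(\omega_{i\alpha}-\tilde\omega_{i\alpha})\pd_\alpha w_2(\nu_i),\\
R=\int_\G|r|\frac\vp\mu\,dx+\sum_{i\in I}\kappa_i|r_i| .
\end{gather*}
Then
\begin{equation}\label{eq:L1}
\|\vp\,\pd W\|_\infty\le e^QR .
\end{equation}
If moreover $\lambda\le1$ and $\mu$, $1/\mu$, $k$ are bounded, then for $1\le q\le\infty$
\begin{equation}\label{eq:equiv}
\frac1C\Big(\|r\|_{L^q}+\sum_i|r_i|\Big)\le\|W\|_{W^{2,q}}+|\rho_1-\rho_2|\le C\Big(\|r\|_{L^q}+\sum_i|r_i|\Big),
\end{equation}
where $C$ depends only on $\G$, $\omega$ and those bounds.
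\end{theorem}
\begin{proof}
With $c=\lambda W+\rho_1-\rho_2$ and some measurable $g$ with $|g|\le k$, we have
\begin{equation}\label{eq:lin}
-\mu\,\pd^2W+g\,\pd W+c+r=0,\qquad\mK_iW=-r_i .
\end{equation}
Fix $x_0\in E$ and let $t=W(x_0)$. Changing the signs of $W,c,r,r_i$ if necessary, we may assume $c(x_0)\ge0$. Then $c\ge0$ on $\{W\ge t\}$.

Let $Y$ be as in Lemma \ref{lem:subst} with $f=k\vp|\pd W|/\mu$, and let $R'>R$. By \eqref{eq:lin}, $\Phi\le R'+Y$ on $[t,\infty)$. Lemma \ref{lem:flux} then gives $\vp|\pd W|\le R'+Y(W)$ on $E\cap\{W\ge t\}$. By Lemma \ref{lem:subst},
\[
Q\ge\int_{E\cap\{W>t\}}\frac{f\,dx}{\vp|\pd W|}\ge\int_0^{Y(t)}\frac{ds}{R'+s}=\log\frac{R'+Y(t)}{R'} .
\]
Therefore $\vp(x_0)|\pd W(x_0)|\le R'+Y(t)\le e^QR'$, which proves \eqref{eq:L1}.

Next, multiply \eqref{eq:lin} by $\vp/\mu$, integrate, and use \eqref{eq:green} with $\eta=1$. This gives $|\int_\G c\,\vp/\mu\,dx|\le(1+Qe^Q)R$. The oscillation of $c$ is at most $\lambda e^QR\diam\G$, and $W$ vanishes somewhere. Hence
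\begin{equation}\label{eq:c}
|\rho_1-\rho_2|\le\|c\|_\infty\le\Big(\frac{1+Qe^Q}{\Lambda}+\lambda e^Q\diam\G\Big)R .
\end{equation}
The upper bound in \eqref{eq:equiv} follows by solving \eqref{eq:lin} for $\pd^2W$. The lower bound follows by solving it for $r$ and $r_i$, and using $W^{2,1}(\G)\subset C^1(\G)$.
\end{proof}

\begin{remark}
For large $\vp$, the following variant of Theorem \ref{thm:main} is useful. If (H3) replaces (H2), then
\[
P\le\tfrac12\,\delta\Lambda\,e^{Q/2},
\]
and the exponent does not depend on the weights. To see this, fix $x_0\in E$. Let $\Lambda_\pm$ and $Q_\pm$ be the parts of the integrals $\Lambda$ and $Q$ over $\{\pm(W-W(x_0))>0\}$, and let $c$ be as in \eqref{eq:diff}. The proof of \eqref{eq:L1}, applied to $\pm W$, gives $\vp|\pd W|(x_0)\le(\delta\mp c(x_0))^+\Lambda_\pm e^{Q_\pm}$. It remains to multiply the two inequalities.
\end{remark}

\section{Quasi-stationary Mean Field Games with local couplings}\label{sec:mfg}
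In this section $\mu$ is constant on each edge and $\underline\mu=\min\mu$. At each time, the agents solve an ergodic problem in which their current density is frozen. This leads to the system
\begin{equation}\label{eq:MFG}
\begin{cases}
-\mu\,\pd^2v+H(x,\pd v)+\rho=F[m(t)],\qquad\mK_iv=0,\qquad\med v=0,\\
\pd_tm-\mu\,\pd^2m-\pd(bm)=0,\qquad b=\pd_pH(x,\pd v),\qquad m(0)=m_0,
\end{cases}
\end{equation}
on $\G\times(0,T)$, where $m$ satisfies the dual vertex conditions.

We recall the weak formulation of the second equation. Let $V=H^1(\G)$ and $\mathcal W=\{m:\mu m/\vp\in V\}$. By \eqref{eq:phi}, this is the space used in \cite{adlt2,cm}. A weak solution is a function $m\in L^2(0,T;\mathcal W)\cap C([0,T];L^2(\G))$ such that $\pd_tm\in L^2(0,T;V')$, $m(0)=m_0$ and
\[
\langle\pd_tm,\phi\rangle_{V',V}+\int_\G(\mu\,\pd m+bm)\,\pd\phi\,dx=0\qquad\text{for all }\phi\in V\text{ and a.e. }t .
\]
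For bounded $b$ and $m_0\in L^2(\G)$ there is exactly one weak solution. If $m_0$ belongs to the set $\mathcal P$ of probability densities in $L^2(\G)$, so does $m(t)$. See \cite[Theorem 3.1]{adlt2} and \cite[Proposition 4.2]{cm}.

We use the equivalent $L^2$-norm given by $\|m\|_\circ^2=\int_\G\mu m^2/\vp\,dx$.

\begin{lemma}\label{lem:FP}
Let $m_1,m_2$ be weak solutions with bounded drifts $b_1,b_2$, where $|b_1|\le K$. Then
\[
\underline\mu\,\frac d{dt}\|m_1-m_2\|_\circ^2\le K^2\|m_1-m_2\|_\circ^2+\|b_1-b_2\|_{L^\infty(\G)}^2\|m_2\|_\circ^2 .
\]
\end{lemma}
\begin{proof}
As in \cite{adlt2,cm}, we use a weighted test function, here $n=\mu(m_1-m_2)/\vp$. By \eqref{eq:phi} we have $\int_\G\pd\vp\,\pd(n^2)\,dx=0$. So, with $z=b_1(m_1-m_2)+(b_1-b_2)m_2$,
\[
\frac12\frac d{dt}\|m_1-m_2\|_\circ^2=-\int_\G\vp|\pd n|^2dx-\int_\G z\,\pd n\,dx\le\frac14\int_\G\frac{z^2}\vp\,dx\le\frac{\|z\|_\circ^2}{4\underline\mu},
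\]
and the claim follows.
\end{proof}

\begin{theorem}\label{thm:mfg}
Assume that $H(\cdot,0)\in L^1(\G)$, that $|\pd_pH|\le K$, and that $\pd_pH$ is locally Lipschitz in $p$, uniformly in $x$. Assume also
\begin{itemize}
\item[(F)] $F:\mathcal P\to L^1(\G)$ is Lipschitz continuous, for the $L^2$-distance, on $L^2$-bounded sets.
\end{itemize}
Then, for every $T>0$ and $m_0\in\mathcal P$, system \eqref{eq:MFG} has a unique solution, with $(v,\rho)\in C([0,T];W^{2,1}(\G)\times\R)$ and $m$ a weak solution with values in $\mathcal P$.
\end{theorem}
\begin{proof}
Let $M^2=e^{K^2T/\underline\mu}\|m_0\|_\circ^2$, and consider the complete metric space
\[
\mathcal X=\{m\in C([0,T];L^2(\G)):\ m(t)\in\mathcal P,\ \|m(t)\|_\circ\le M\text{ for all }t\}.
\]
By Lemma \ref{lem:FP} with $m_2=0$, every weak solution starting from $m_0$ with $|b|\le K$ lies in $\mathcal X$.

Given $m\in\mathcal X$, let $(v(t),\rho(t))$ be the solution of the first line of \eqref{eq:MFG} provided by Proposition \ref{prop:exist}. By (F) and \eqref{eq:equiv} with $q=1$, this pair is a Lipschitz function of $m(t)$ with values in $W^{2,1}(\G)\times\R$. In particular, it is continuous in $t$ and $\pd v$ is bounded uniformly in $m$ and $t$. Consequently the drifts associated with $m_1,m_2\in\mathcal X$ satisfy
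\[
\|b_1(t)-b_2(t)\|_\infty\le C\|m_1(t)-m_2(t)\|_\circ .
\]
Let $\mathcal Tm\in\mathcal X$ be the weak solution with drift $b=\pd_pH(x,\pd v)$. Lemma \ref{lem:FP} and Gronwall's inequality give
\[
\|\mathcal Tm_1(t)-\mathcal Tm_2(t)\|_\circ^2\le C\int_0^t\|m_1(s)-m_2(s)\|_\circ^2\,ds .
\]
Hence an iterate of $\mathcal T$ is a contraction, and $\mathcal T$ has exactly one fixed point. The solutions of \eqref{eq:MFG} correspond to the fixed points of $\mathcal T$.
\end{proof}

\begin{remark}
Assumption (F) holds for the couplings of \cite{cm}, because the Wasserstein distance is bounded by a multiple of the $L^1$-distance. By the Cauchy-Schwarz inequality, it also holds for $F[m](x)=f(x,m(x))$ whenever $f(\cdot,0)\in L^1(\G)$ and $|f(x,s)-f(x,s')|\le C(1+s+s')|s-s'|$. Examples are $\pm m^\beta$ with $1\le\beta\le2$. The Lipschitz continuity of $\pd_pH$ is also used in the uniqueness proof of \cite{cm}.
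\end{remark}

\section{Homogenization on a lattice: the optimal rate}\label{sec:hom}
Let $\G^\e$ be the union of the segments $[z,z+\e e_k]$, for $z\in\e\Z^N$ and $k=1,\dots,N$. On such an edge, $\pd$ is the derivative in the direction $e_k$ and $\mu=\mu_k>0$. Fix $\gamma_k>0$ with $\sum_k\gamma_k=1$, and put $a_k=\gamma_k\mu_k$. We consider
\begin{equation}\label{eq:hom}
\begin{cases}
-\mu_k\pd^2u^\e+H_k(x,x_k/\e,\pd u^\e)+u^\e=0&\text{on the edges parallel to }e_k,\\
\sum_ka_k\big(\pd u^\e(z+0e_k)-\pd u^\e(z-0e_k)\big)=0,&z\in\e\Z^N .
\end{cases}
\end{equation}
The functions $H_k(x,y,p)$ are measurable and $1$-periodic in $y\in\R$, and satisfy
\[
|H_k(x,y,0)|\le K,\qquad|H_k(x,y,p)-H_k(x',y,p')|\le K|p-p'|+K(1+|p|)|x-x'| .
\]
This includes the Hamiltonians of \cite[Sect.~5]{cm}. With $\bar H_k(x,p)=\int_0^1H_k(x,y,p)\,dy$, the effective problem is
\begin{equation}\label{eq:eff}
u-\sum_ka_k\pd_k^2u+\sum_k\gamma_k\bar H_k(x,\pd_ku)=0\quad\text{in }\R^N .
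\end{equation}
This is what one obtains by integrating the cell problem of \cite{cm}; the factors $\mu_k$ are missing from the formula printed in \cite[Lemma 5.1]{cm}. Equation \eqref{eq:eff} is semilinear and uniformly elliptic. By the classical theory (compare \cite[Lemma 5.3]{cm}) it has a unique solution $u\in C^2(\R^N)$ which is bounded together with its first and second derivatives.

For $f\in L^\infty(\G^\e)$ define the averages
\[
\mM f(z)=\sum_k\gamma_k\int_{-1}^1(1-|s|)f(z+\e se_k)\,ds,\qquad z\in\e\Z^N .
\]
The next lemma is proved in the Appendix. Applied to the difference of two solutions, it is a $W^{2,\infty}$ continuous dependence estimate which does not deteriorate as $\e\to0$.

\begin{lemma}\label{lem:lattice}
There are $\e_0,C>0$, depending only on $K$, $\mu_k$, $\gamma_k$, such that the following holds for $\e\le\e_0$. If $W\in W^{2,\infty}(\G^\e)$ satisfies the vertex condition in \eqref{eq:hom} and $-\mu\,\pd^2W+g\,\pd W+W=f$ with $|g|\le K$, then
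\[
\|W\|_\infty+\|\pd W\|_\infty\le C\big(\|\mM f\|_\infty+\e\|f\|_\infty\big),\qquad\|\pd^2W\|_\infty\le C\|f\|_\infty .
\]
Moreover, \eqref{eq:hom} has a unique solution in $W^{2,\infty}(\G^\e)$.
\end{lemma}

\begin{theorem}\label{thm:hom}
There is a constant $C$ such that, for $\e\le\e_0$,
\[
\|u^\e-u\|_{L^\infty(\G^\e)}+\|\pd u^\e-\pd u\|_{L^\infty(\G^\e)}\le C\e .
\]
The order $\e$ is optimal, even for the first term alone and for smooth data.
\end{theorem}
\begin{proof}
By \eqref{eq:eff}, the function $u-\sum_ka_k\pd_k^2u$ is bounded and Lipschitz, so it belongs to the Zygmund class of order $1$. The operator $(I-\Delta)^{-1}$ maps this class into the Zygmund class of order $3$, whose elements have second derivatives in the class of order $1$ \cite[Ch.~V, \S4]{stein}. After a linear change of variables, this gives
\begin{equation}\label{eq:zyg}
|\pd_k^2u(x+h)+\pd_k^2u(x-h)-2\pd_k^2u(x)|\le C|h|\qquad\text{for all }x,h\in\R^N .
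\end{equation}
Being $C^1$ in $\R^N$, $u$ satisfies the vertex condition. So $W=u^\e-u$ fulfils the assumptions of Lemma \ref{lem:lattice}, with
\[
f=\mu_k\pd_k^2u-H_k(x,x_k/\e,\pd_ku)-u\quad\text{on the edges parallel to }e_k .
\]
This function is bounded uniformly in $\e$. We compute $\mM f(z)$ term by term. The kernel $1-|s|$ is even, so by \eqref{eq:zyg} the first term contributes $\sum_ka_k\pd_k^2u(z)+O(\e)$.

In the second term we may replace $x$ by $z$ and $\pd_ku$ by $\pd_ku(z)$, with an error $O(\e)$. Since $\int_{-1}^1(1-|s|)\phi(s)\,ds=\int_0^1\phi(s)\,ds$ for every $1$-periodic $\phi$, its contribution is $-\sum_k\gamma_k\bar H_k(z,\pd_ku(z))+O(\e)$. The third term gives $-u(z)+O(\e)$. By \eqref{eq:eff}, $\|\mM f\|_\infty\le C\e$, and Lemma \ref{lem:lattice} yields the estimate.

For the optimality, take $\mu_k=1$ and $H_k=2\pi\cos(2\pi y)\,p+\sin(2\pi y)$, so that $u=0$. By uniqueness, $u^\e(x)=U(x_k)$ on the edges parallel to $e_k$, where $U$ is the $\e$-periodic solution of
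\[
-U''+2\pi\cos(2\pi t/\e)\,U'+\sin(2\pi t/\e)+U=0 .
\]
Multiplying by $e^{-\e\sin(2\pi t/\e)}$ and integrating over a period, we find
\[
\int_0^1U(\e y)\,e^{-\e\sin2\pi y}\,dy=-\int_0^1\sin(2\pi y)\,e^{-\e\sin2\pi y}\,dy=\frac\e2+O(\e^2).
\]
Hence $\|u^\e-u\|_\infty\ge\e/2+O(\e^2)$.
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:exist}]
Uniqueness follows from \eqref{eq:L1} and \eqref{eq:c}, whose proofs do not use existence. Call $\tau\in[0,1]$ \emph{good} if \eqref{eq:HJ} is solvable with Hamiltonian $\tau H(x,p)+h(x)$ whenever $h/\mu\in L^1(\G)$.

For $\tau=0$ the equation is linear, and its solutions on each edge depend affinely on $\rho$ and on two constants. Continuity and the Kirchhoff condition give $\#\mA_i$ equations at $\nu_i$, that is $2\#\mA$ in all, and the normalization gives one more. This square linear system has trivial kernel, by uniqueness. So $0$ is good.

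Let $\tau$ be good, and let $\tau'\in[0,1]$ satisfy $|\tau'-\tau|Qe^Q<1$. To $z\in C^1(\G)$ with $\med z=0$ associate the solution $w$ for the Hamiltonian
\[
\tau H(x,p)+(\tau'-\tau)H(x,\pd z(x))+h(x).
\]
By \eqref{eq:L1} and (H3), this map is a contraction for the norm $\|\vp\,\pd z\|_\infty$. Its fixed point shows that $\tau'$ is good. In finitely many steps we reach $\tau=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
Let $T_k$ be the shift by $\e e_k$ on $\ell^\infty(\e\Z^N)$, and set
\[
D_k^\pm=\pm\frac{T_k^{\pm1}-I}{\e},\qquad\Delta_\e=\sum_k\frac{a_k}{\e^2}\big(T_k+T_k^{-1}-2I\big).
\]
Put $A=\sup_z|W(z)|$, $B=\sup_{z,k}|D_k^+W(z)|$ and $S=\|\pd^2W\|_\infty$. On each edge, $\pd W$ differs from the difference quotient of $W$ by at most $\e S$. Thus
\begin{equation}\label{eq:AB}
\|\pd W\|_\infty\le B+\e S,\qquad\|W\|_\infty\le A+\e(B+\e S).
\end{equation}
Taylor's formula on the $2N$ edges at $z$, together with the vertex condition, gives the exact identity $\mM(\mu\,\pd^2W)=\Delta_\e W$. Applying $\mM$ to the equation we obtain, on $\e\Z^N$,
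\begin{equation}\label{eq:disc}
\Big|W-\Delta_\e W+\sum_k\gamma_k\big(g_k^+D_k^+W+g_k^-D_k^-W\big)\Big|\le\zeta:=\|\mM f\|_\infty+K\e S+\e(B+\e S),
\end{equation}
where $g_k^\pm(z)=\int_0^1(1-s)g(z\pm\e se_k)\,ds$, so that $|g_k^\pm|\le K/2$.

If $\e K\le2\min_k\mu_k$, the expression inside the absolute value is $W(z)+\sum_{z'}c(z,z')(W(z)-W(z'))$. The sum runs over the neighbours of $z$, and the coefficients are bounded and nonnegative. Evaluating along sequences on which $W$ tends to its supremum and to its infimum over $\e\Z^N$, we get $A\le\zeta$. Then \eqref{eq:disc} gives $\|\Delta_\e W\|_\infty\le2\zeta+KB$.

To bound $B$, observe that
\[
(T_k-I)e^{s(T_k-I)}=\sum_{n\ge0}e^{-s}\frac{s^n}{n!}\Big(\frac ns-1\Big)T_k^n .
\]
This operator has norm at most $s^{-1/2}$, because the Poisson law of parameter $s$ has mean and variance $s$. Now $e^{t\Delta_\e}$ is the product of the commuting contractions $e^{s_k(T_k^{\pm1}-I)}$, with $s_k=a_kt/\e^2$. Hence $\|D_k^+e^{t\Delta_\e}\|\le(at)^{-1/2}$, where $a=\min_ka_k$. From $W=e^{\tau\Delta_\e}W-\int_0^\tau e^{t\Delta_\e}\Delta_\e W\,dt$ we deduce
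\[
B\le\frac{\zeta}{\sqrt{a\tau}}+2\sqrt{\frac\tau a}\,(2\zeta+KB).
\]
The choice $\tau=a/(16K^2)$ gives $B\le C\zeta$. For small $\e$, the term $\e B$ in $\zeta$ can be absorbed, so
\[
A+B\le C\big(\|\mM f\|_\infty+\e S\big).
\]
By the equation and \eqref{eq:AB}, $S\le C(\|f\|_\infty+A+B+\e S)\le C(\|f\|_\infty+\e S)$. Hence $S\le C\|f\|_\infty$ for small $\e$, and both estimates follow from \eqref{eq:AB}.

The estimates imply uniqueness for \eqref{eq:hom}. For existence, suppose first that the Hamiltonian is a bounded function of $x$ alone, and solve the Dirichlet problem on each edge. The vertex conditions become a linear system in $\ell^\infty(\e\Z^N)$, with diagonal entries $2\sum_k\beta_k\cosh(\e/\sqrt{\mu_k})$ and off-diagonal entries $-\beta_k$, for some $\beta_k>0$. It is strictly diagonally dominant, hence solvable. The continuation argument of the previous proof then applies in $W^{1,\infty}(\G^\e)$, with the present estimate in place of \eqref{eq:L1}.
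\end{proof}

\end{document}
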